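\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\hpo}{H^p(\Omega)}
\newcommand{\hprn}{H^p(\mathbb{R}^n)}
\newcommand{\pn}{\mathbb{P}_N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Extension domains for Hardy spaces]{Extension domains for Hardy spaces via the grand maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shaabani's characterization of the extension domains for $H^p$, $0<p\le1$, including the existence of a linear extension operator. Both directions are read off from the grand maximal function, and the operator is given by an explicit formula. The proof uses neither atomic decompositions nor duality.
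\end{abstract}
\maketitle

\section{Introduction}

The extension problem for Hardy spaces asks for which open sets $\Omega\subset\rn$ the elements of $\hpo$ extend boundedly to elements of $\hprn$. The corresponding questions for $BMO$ and for Sobolev spaces were studied by Jones \cite{J1,J2}. For $H^p$ the obstruction is cancellation. An extension must have vanishing moments up to order $\gamma=n(\frac1p-1)$, and these have to be produced on $\Omega^c$. Miyachi \cite{M2} introduced $\hpo$ and found a sufficient condition. Shaabani \cite{Sh} gave the complete answer, which is Theorem \ref{main} below.

In \cite{Sh}, sufficiency is derived from Miyachi's atomic decomposition and four lemmas on polynomial interpolation. Necessity is derived from duality, using a theorem of Uchiyama on $BMO$ when $p=1$ and an inductive construction in Lipschitz spaces when $p<1$. Here the only substantial outside result is the grand maximal characterization of $H^p$. It holds on every open set and carries no information about the complement. We now describe the two halves of the argument.

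For sufficiency we take a Whitney partition of unity $\{\phi_j\}$ of $\Omega$ and put
\begin{equation}\label{formula}
\la Ef,\psi\ra=\sum_j\la f,\phi_j(\psi-\Pi_j\psi)\ra .
\end{equation}
The polynomial $\Pi_j\psi$ depends only on $\psi$ near $\Omega^c$. It is an average, a Taylor polynomial, or a Taylor polynomial with difference quotients in place of its top derivatives. The formula is a transposed form of Whitney's extension operator, and it is visibly linear. Correcting moments by a constant on $\Omega^c$, or by derivatives of point masses, is Shaabani's idea. We estimate the terms of \eqref{formula} like the bad parts of the Calder\'on--Zygmund decomposition in $H^p$ \cite[Ch.~III, \S2]{S2}.

For necessity we extend a single bump function to some $f\in\hprn$ and test $f$ against a truncated polynomial. If $\Omega^c$ is thin, then each of many dyadic scales contributes a fixed amount to the $L^p$ integral of the grand maximal function, which is impossible. Dafni, Lau, Picon and Vasconcelos \cite[Proposition~1]{DLPV} bound moments in this way, using spherical shells. We also use slabs and, when $p=1$, level sets. The case $p=1$ is related to the weak convergence theorem of Jones and Journ\'e \cite{JJ}, and summing over dyadic level sets is a familiar device in Lipschitz truncation \cite{DMS}.

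\section{Notation and Definitions}

Throughout, $0<p\le1$, $\gamma=n(\frac1p-1)$ and $N=[\gamma]$. Thus
\[
(n+\gamma)p=n<(n+N+1)p .
\]
The set $\Omega$ is a proper open subset of $\rn$, and $d(x)=d(x,\Omega^c)$. Balls are open, $B$ is the unit ball, and $\lambda B'$ is the concentric dilate of a ball $B'$. We write $\|h\|_{C^s(V)}=\max_{|\alpha|\le s}\sup_V|\partial^\alpha h|$. The space $\pn$ of polynomials of degree at most $N$ is normed by $\|P\|=\|P\|_{C^{N+1}(B)}$. Constants implied by $\lesssim$ and $\approx$ may always depend on $n$, $p$ and the fixed cutoff functions. A \emph{bounded multiple} is a multiple by a factor $\lesssim1$.

Fix a nonnegative $\varphi\in C_0^\infty(\frac12B)$ with $\int\varphi=1$, and let $\varphi_t=t^{-n}\varphi(\cdot/t)$. Let $U$ be either $\Omega$ or $\rn$, with $d(x,U^c)=\infty$ in the second case.

\begin{definition}
The space $H^p(U)$ consists of the distributions $f$ on $U$, tempered if $U=\rn$, for which
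\[
M_Uf(x)=\sup_{0<t<d(x,U^c)}|\la f,\varphi_t(x-\cdot)\ra|
\]
lies in $L^p(U)$. Its quasi-norm is $\|f\|_{H^p(U)}=\|M_Uf\|_{L^p(U)}$. We call $\Omega$ an extension domain for $H^p$ if there is a constant $A$ such that every $g\in\hpo$ is the restriction of some $f\in\hprn$ with $\|f\|_{\hprn}\le A\|g\|_{\hpo}$.
\end{definition}

Another choice of $\varphi$ gives an equivalent quasi-norm \cite{M2}. Recall that $\|\cdot\|_{H^p}^p$ is subadditive, that $\hprn$ is complete and continuously embedded in $\mathcal S'$, and that $H^1(\rn)\subset L^1(\rn)$ \cite[Ch.~III]{S2}.

\begin{definition}
A bump for $B(x,r)$ is a function $\psi\in C_0^\infty(B(x,r))$ with $|\partial^\alpha\psi|\le r^{-|\alpha|}$ for $|\alpha|\le N+1$. The grand maximal function of a distribution $f$ on $U$ is
\[
f^*(x)=\sup\left\{r^{-n}|\la f,\psi\ra| : \psi\text{ is a bump for }B(x,r),\ 0<r<\tfrac12d(x,U^c)\right\}.
\]
\end{definition}

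A bump for $B(x,r)$ remains one when $x$ is moved slightly, so $f^*$ is lower semicontinuous. If $\psi$ is a bump for $B(x,r)$ and $|y-x|\le Lr$, then $(L+1)^{-N-1}\psi$ is a bump for $B(y,(L+1)r)$. Hence
\begin{equation}\label{bump}
|\la f,\psi\ra|\lesssim_L r^nf^*(y),\qquad\text{provided } (L+1)r<\tfrac12d(y,U^c).
\end{equation}

The following theorem is due to Fefferman and Stein \cite{FS} on $\rn$ (see also \cite{U}), and to Miyachi \cite{M1,M2} on general open sets.

\begin{theorem}[Fefferman--Stein, Miyachi]\label{grand}
For $f\in H^p(U)$ we have $\|f^*\|_{L^p(U)}\lesssim\|f\|_{H^p(U)}$.
\end{theorem}

This assumes no more than \cite{Sh} does, since it also follows at once from the atomic decomposition used there. Indeed, an atom $h$ with vanishing moments has $\|h^*\|_{L^p}\lesssim1$ by the usual Taylor estimate. For an atom $h$ on a Whitney cube $Q$, we have $h^*\lesssim|Q|^{-1/p}$, and $h^*$ vanishes off a fixed dilate of $Q$.

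Finally, every nonempty proper open set $O\subset\rn$ has a \emph{Whitney partition}. This consists of balls $B_j=B(x_j,r_j)$ with $d(x_j,O^c)=10r_j$ and nonnegative functions $\phi_j\in C_0^\infty(B_j)$ with the following properties. The family $\{2B_j\}$ is locally finite in $O$, and
\[
\sum_j\one_{2B_j}\lesssim1,\qquad \sum_j\phi_j=\one_O,\qquad |\partial^\alpha\phi_j|\lesssim_\alpha r_j^{-|\alpha|}.
\]
To obtain one, choose a maximal family for which the balls $\frac18B_j$ are disjoint. The balls $\frac12B_j$ then cover $O$, and one normalizes cutoffs adapted to them, as in \cite[Ch.~VI, \S1]{S1}.

\section{Main result}

\begin{definition}
The width of a nonempty set $K\subset\rn$ is
\[
w(K)=\inf_{|\nu|=1}\ \sup_{x,y\in K}\nu\cdot(x-y).
\]
\end{definition}

\begin{theorem}[Shaabani \cite{Sh}]\label{main}
Let $0<p\le1$ and let $\Omega$ be a proper open subset of $\rn$.
\begin{itemize}
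\item If $p=1$, then $\Omega$ is an extension domain for $H^p$ exactly when, for some $a>1$ and $\delta>0$,
\begin{equation}\label{measure}
|\Omega^c\cap B(x,ad(x))|>\delta\,|B(x,ad(x))|\qquad\text{for all }x\in\Omega.
\end{equation}
\item If $p=\frac n{n+k}$ with $k=1,2,\dots$, then $\Omega$ is an extension domain for $H^p$ exactly when, for some $a>1$ and $\delta>0$,
\begin{equation}\label{width}
w\big(\Omega^c\cap B(x,ad(x))\big)>\delta\,d(x)\qquad\text{for all }x\in\Omega.
\end{equation}
\item For all other $p$, the set $\Omega$ is always an extension domain for $H^p$.
\end{itemize}
Every extension domain admits a bounded linear extension operator.
\end{theorem}

The three cases are $\gamma=0$, $\gamma=k\ge1$ and $\gamma\notin\mathbb Z$. Condition \eqref{width} is equivalent to the global Markov condition for $\Omega^c$ \cite{Sh}, but we will not need this.

Translations and dilations, applied to $\Omega$ and to the distributions together, commute with $M_U$ and with $f\mapsto f^*$. They preserve the constants $a$, $\delta$ and $A$. We use this to normalize in both halves of the proof.

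\section{Proof of sufficiency}

In this section $\Omega$ satisfies the condition of Theorem \ref{main} that corresponds to $p$, and implied constants may depend on $a$ and $\delta$. If $\gamma\notin\mathbb Z$ we put $a=2$. The two lemmas treat a single Whitney ball, normalized to be $B$. So in both of them we assume $d(0)=10$, and we set
\[
\rho=10a,\qquad K=\Omega^c\cap\rho B .
\]
The geometry enters only through the first lemma. The use of $n+1$ well separated points in it is standard in the theory of Markov sets \cite[Ch.~II]{JW}.

\begin{lemma}\label{projection}
There is a linear map $\Pi:C^\infty(\rn)\to\pn$ such that $\Pi P=P$ for $P\in\pn$ and
\begin{equation}\label{pibound}
\|\Pi\psi\|\lesssim\int_K|\psi|\quad\text{if }p=1,\qquad\quad
\|\Pi\psi\|\lesssim\sum_{z\in Z}\sum_{|\beta|<\gamma}|\partial^\beta\psi(z)|\quad\text{if }p<1,
\end{equation}
where $Z\subset K$ has at most $n+1$ points.
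\end{lemma}

\begin{proof}
If $p=1$, then $|K|\gtrsim1$, and we let $\Pi\psi$ be the average of $\psi$ over $K$. If $\gamma\notin\mathbb Z$, then $N<\gamma$, and we let $\Pi\psi$ be the Taylor polynomial of order $N$ at any point of $K$.

Suppose $\gamma=k\ge1$. As $w(K)>10\delta$, for every hyperplane there is a point of $K$ at distance more than $5\delta$ from it. So we can choose $z_0,\dots,z_n\in K$ successively, each $z_l$ with $l\geq 1$ at distance more than $5\delta$ from the affine span of its predecessors. The vectors $z_l-z_0$ have length less than $2\rho$, and their determinant exceeds $(5\delta)^n$ in absolute value. By Cramer's rule the coordinate vectors can be written as $e_i=\sum_{l=1}^nc_{il}(z_l-z_0)$ with $|c_{il}|\lesssim1$. Then
\[
D_ih=\sum_{l=1}^nc_{il}\big(h(z_l)-h(z_0)\big)
\]
equals $\partial_ih$ whenever $h$ is affine. For each $\alpha$ with $|\alpha|=k$ fix an index $i=i(\alpha)$ with $\alpha_i\ge1$, and define
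\[
\Pi\psi(y)=\sum_{|\alpha|<k}\partial^\alpha\psi(z_0)\frac{(y-z_0)^\alpha}{\alpha!}
+\sum_{|\alpha|=k}D_i(\partial^{\alpha-e_i}\psi)\frac{(y-z_0)^\alpha}{\alpha!}.
\]
Only derivatives of order less than $k$ at $z_0,\dots,z_n$ occur, which gives \eqref{pibound}. If $\psi\in\pn$, then $\partial^{\alpha-e_i}\psi$ is affine, so the right side is the Taylor expansion of $\psi$.
\end{proof}

\begin{lemma}\label{piece}
Let $\phi$ be a bounded multiple of a bump for $B$, and let $f\in\hpo$. Then
\[
\la b,\psi\ra=\la f,\phi(\psi-\Pi\psi)\ra
\]
defines an element $b$ of $\hprn$ which equals $\phi f$ in $\Omega$ and satisfies
\[
\|b\|_{\hprn}^p\lesssim\int_{2B}(f^*)^p .
\]
\end{lemma}

\begin{proof}
Let $\mu=\inf_Bf^*$. By \eqref{bump} with $L=r=1$, and then by \eqref{pibound}, all smooth $h$ and $\psi$ satisfy
\begin{equation}\label{order}
|\la f,\phi h\ra|\lesssim\mu\|h\|_{C^{N+1}(B)},\qquad
|\la b,\psi\ra|\lesssim\mu\|\psi\|_{C^{N+1}(\rho B)} .
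\end{equation}
So $b$ is a compactly supported distribution, and it annihilates $\pn$. It equals $\phi f$ in $\Omega$, because $\Pi\psi=0$ for $\psi\in C_0^\infty(\Omega)$. We now estimate $\la b,\psi\ra$ for $\psi=\varphi_t(x-\cdot)$.

Let $t\ge1$. Subtracting from $\psi$ its Taylor polynomial of order $N$ at $0$, we get $|\la b,\psi\ra|\lesssim\mu t^{-n-N-1}$ from \eqref{order}. Moreover $\la b,\psi\ra=0$ unless $|x|<\rho+t$, in which case $1+|x|\lesssim t$. Hence
\[
|\la b,\psi\ra|\lesssim\mu(1+|x|)^{-n-N-1}.
\]

Let $t<1$. Then $\phi\psi=0$ unless $x\in2B$, and $t^n\phi\psi$ is a bounded multiple of a bump for $B(x,t)$. Therefore $|\la f,\phi\psi\ra|\lesssim f^*(x)\one_{2B}(x)$. Next, \eqref{order} and \eqref{pibound} give $|\la f,\phi\Pi\psi\ra|\lesssim\mu\|\Pi\psi\|\lesssim\mu G(x)$, where
\[
G(x)=\one_{2\rho B}(x)\quad\text{if }p=1,\qquad
G(x)=\one_{2\rho B}(x)\sum_{z\in Z}\sum_{|\beta|<\gamma}|x-z|^{-n-|\beta|}\quad\text{if }p<1 .
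\]
Here we used that $|\partial^\beta\psi(z)|\lesssim t^{-n-|\beta|}$, and that $\partial^\beta\psi(z)=0$ unless $|x-z|<t$. Altogether,
\[
M_{\rn}b(x)\lesssim f^*(x)\one_{2B}(x)+\mu\,G(x)+\mu(1+|x|)^{-n-N-1}.
\]
We have $(n+|\beta|)p<n<(n+N+1)p$ for $|\beta|<\gamma$, so the last two terms have $L^p$ quasi-norm $\lesssim\mu$. Since $\mu^p\lesssim\int_B(f^*)^p$, the lemma follows.
\end{proof}

\begin{proof}[Proof of sufficiency]
Take a Whitney partition $\{B_j,\phi_j\}$ of $\Omega$. For each $j$, rescale $B_j$ to $B$, apply Lemma \ref{projection}, and scale back. This gives maps $\Pi_j$ which do not depend on $f$. Let $b_j$ be the distribution defined by the $j$-th term of \eqref{formula}. The two sides of the estimate in Lemma \ref{piece} scale alike, so by bounded overlap and Theorem \ref{grand},
\[
\sum_j\|b_j\|_{\hprn}^p\lesssim\sum_j\int_{2B_j}(f^*)^p\lesssim\|f\|_{\hpo}^p .
\]
Thus $Ef=\sum_jb_j$ converges in $\hprn$, and $E$ is bounded and linear. In $\Omega$ we have $Ef=\sum_j\phi_jf=f$.
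\end{proof}

\section{Proof of necessity}

Now $\gamma=k$ is a nonnegative integer, so that $(n+k)p=n$. All grand maximal functions in this section are taken on $\rn$, where the proviso in \eqref{bump} is automatic. Fix $\chi\in C_0^\infty(2B)$ with $0\le\chi\le1$ and $\chi=1$ on $B$, and let $\chi_R=\chi(\cdot/R)$. The two lemmas bound the part of $f$ that lives near a thin set, first for a set of small measure and then for a set of small width.

\begin{lemma}\label{level}
Let $p=1$ and let $f\in H^1(\rn)$ satisfy $\|f^*\|_{L^1}\le C_0$. Let $R\ge1$ and $O=\{f^*>R\}$. Then for every measurable set $K$,
\[
\Big|\int_{O\cup K}f\chi_R\Big|\lesssim_{C_0}R|O|+R|K| .
\]
\end{lemma}

\begin{proof}
Since $\varphi_t*f\to f$ almost everywhere, $|f|\lesssim f^*\le R$ almost everywhere off $O$. So $K\setminus O$ contributes $\lesssim R|K|$.

The set $O$ is open, with $|O|\le C_0$, and we may assume that it is nonempty. In a Whitney partition of $O$ we have $r_j\lesssim_{C_0}1$, so $\chi_R\phi_j$ is a bounded multiple of a bump for $B_j$. There is a point $y\notin O$ with $|y-x_j|=10r_j$, and \eqref{bump} gives $|\int f\chi_R\phi_j|\lesssim_{C_0} r_j^nf^*(y)\le Rr_j^n$. Now sum over $j$, using $f\in L^1$ and $\sum_jr_j^n\lesssim|O|$.
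\end{proof}

\begin{lemma}\label{slab}
Let $k\ge1$, $f\in\hprn$, $R\ge1$, and $\ell(x)=\nu\cdot x+c$ with $|\nu|=1$. For every compact set $F\subset\{|\ell|\le1/R\}$ there is $\theta\in C_0^\infty(\{|\ell|<2/R\})$, equal to $1$ near $F$, such that
\[
|\la f,\ell^k\chi_R\theta\ra|^p\lesssim\int_{\{4/R<\ell<8/R\}}(f^*)^p .
\]
\end{lemma}

\begin{proof}
Take a Whitney partition of the slab $\{|\ell|<2/R\}$. Let $\theta$ be the sum of the finitely many $\phi_j$ for which $B_j$ meets $F$. By local finiteness, $\theta=1$ near $F$. For these $j$ we have $r_j\approx1/R$, so $r_j^{-k}\ell^k\chi_R\phi_j$ is a bounded multiple of a bump for $B_j$. Applying \eqref{bump} at the points of the translate $B_j'=B_j+6\nu/R$, we get
\[
|\la f,\ell^k\chi_R\phi_j\ra|^p\lesssim r_j^{(n+k)p}\inf_{B_j'}(f^*)^p\lesssim\int_{B_j'}(f^*)^p .
\]
The balls $B_j'$ lie in $\{4/R<\ell<8/R\}$ and have bounded overlap. Since $p\le1$, it remains only to add these inequalities.
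\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $\Omega$ is an extension domain with constant $A$, and that the relevant condition, \eqref{measure} or \eqref{width}, fails. Let $m\ge3$ be any integer. We will show that $m\lesssim1$, with a constant depending only on $n$, $p$ and $A$, which is a contradiction.

The condition fails for $a=2^{m+1}$ and every $\delta>0$. So after a translation and a dilation we have $d(0)=1$, and the set $K=\Omega^c\cap2^{m+1}B$ satisfies
\[
|K|\le2^{-m}\quad\text{if }k=0,\qquad\quad w(K)\le2^{-m}\quad\text{if }k\ge1 .
\]
If $k\ge1$, choose $\ell(x)=\nu\cdot x+c$ with $|\nu|=1$, $c\ge0$ and $|\ell|\le2^{-m}$ on $K$. Then $c\le2$, because $K$ contains a point of the unit sphere. If $k=0$, take $\nu=e_1$, $c=0$, and read $\ell^0$ as $1$.

Let $g=\varphi_{1/2}(\cdot-\nu/2)$. Its support lies in $\frac34B\cap\{\ell>\frac14\}$. We have $M_\Omega g\lesssim1$, and $M_\Omega g(x)\ne0$ forces $|x|<\frac34+\frac12d(x)\le\frac54+\frac12|x|$, that is, $|x|<\frac52$. Hence $\|g\|_{\hpo}\lesssim1$. By hypothesis and Theorem \ref{grand}, there is $f\in\hprn$ with
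\[
f=g\ \text{ in }\Omega,\qquad \|f^*\|_{L^p(\rn)}\lesssim1 .
\]

For $R\in\{2^3,2^4,\dots,2^m\}$ put $\psi=\ell^k\chi_R$ and $V_R=\{R<|x|<2R\}$. Then $\int g\psi\ge4^{-k}$ and $\Omega^c\cap\supp\psi\subset K$. Also $R^{-k}\psi$ is a bounded multiple of a bump for $2RB$, so \eqref{bump} gives
\begin{equation}\label{shell}
|\la f,\psi\ra|^p\lesssim R^{(n+k)p}\inf_{V_R}(f^*)^p\lesssim\int_{V_R}(f^*)^p .
\end{equation}

\smallskip
Case $p=1$. Let $O=\{f^*>R\}$. Since $f\psi=g$ almost everywhere off $K$, and $g=0$ on $K$,
\[
1=\int g=\int f\psi-\int_{O\cup K}f\psi+\int_Og .
\]
The last term is $\lesssim|O|$. So \eqref{shell} and Lemma \ref{level} give
\[
1\lesssim\int_{V_R}f^*+R\,|\{f^*>R\}|+2^{-m}R .
\]
We sum over the $m-2$ values of $R$. The shells $V_R$ are disjoint, $\sum_RR\one_{\{f^*>R\}}\le2f^*$, and $\sum_R2^{-m}R\le2$. Hence $m-2\lesssim\|f^*\|_{L^1}+1\lesssim1$.

\smallskip
Case $p<1$. Apply Lemma \ref{slab} with $F=\Omega^c\cap\supp\psi$. The function $\psi(1-\theta)$ belongs to $C_0^\infty(\Omega)$, and $\theta=0$ on $\supp g$ because $2/R\le\frac14$. Therefore
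\[
\la f,\psi\ra-\la f,\psi\theta\ra=\int g\psi\ge4^{-k},
\]
and \eqref{shell} and Lemma \ref{slab} give
\[
1\lesssim\int_{V_R}(f^*)^p+\int_{\{4/R<\ell<8/R\}}(f^*)^p .
\]
As $R$ varies, the shells are pairwise disjoint, and so are the slabs. Summing over $R$, we get $m-2\lesssim\|f^*\|_{L^p}^p\lesssim1$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Applications}

Linearity of the extension is used in \cite{Sh} to find complemented subspaces of $BMO(\rn)$. The same observation applies in $\hprn$ itself, where \eqref{formula} makes the projection explicit.

\begin{corollary}
If $\Omega$ is an extension domain for $H^p$, then $f\mapsto f-E(f|_\Omega)$ is a bounded projection of $\hprn$ onto the subspace of distributions supported in $\Omega^c$. Its kernel is isomorphic to $\hpo$.
\end{corollary}

\begin{proof}
Restriction is bounded from $\hprn$ to $\hpo$. Its kernel is the stated subspace, and $E$ is a bounded linear right inverse for it.
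\end{proof}

\end{document}
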